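\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Restricted projections and exceptional sets in $\Q_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.7in}

\begin{abstract}
For every prime $p$, we show that the restricted projection theorem for a nondegenerate curve in $\Q_p^n$ holds almost everywhere with respect to any uniformly perfect measure on the parameter. We also bound the dimension of the exceptional set, and obtain the sharp bound for sets of equal Hausdorff and packing dimension.
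\end{abstract}

\section{Introduction}

Fix a prime $p$ and integers $1\le m<n$. Let $\gamma:\Z_p\to\Q_p^n$ be a locally analytic curve such that $\gamma^{(1)}(t),\dots,\gamma^{(n)}(t)$ are linearly independent for every $t$. The model is the moment curve $\gamma(t)=(t/1!,\dots,t^n/n!)$. Define $\Pi_t:\Q_p^n\to\Q_p^m$ by
\[
\Pi_t(x)=\bigl(\gamma^{(1)}(t)\cdot x,\dots,\gamma^{(m)}(t)\cdot x\bigr).
\]
Given a Borel set $A$, we study the parameters $t$ for which $\dim_H\Pi_t[A]<\min(m,\dim_HA)$. Over $\R$ they form a Lebesgue null set, by Marstrand \cite{Mar} for $n=2$ and by Gan--Guo--Wang \cite{GGW} in general. Johnsrude--Lin \cite{JL} used decoupling to show that they form a Haar null set over $\Q_p$, for the moment curve and $p>n$.

Cohen--Shmerkin--Wang--Zakharov \cite{CSWZ}, building on Orponen--Shmerkin \cite{OS2}, recently showed that in $\R^2$ one may replace Lebesgue measure by any uniformly perfect measure. Their theorem in $\R^n$ requires non-concentration near Schubert cycles at small scales, which fails for measures on a smooth curve once $n\ge3$. Our first result treats curves in $\Q_p^n$. A probability measure $\nu$ on $\Z_p$ is \emph{uniformly perfect} if there are $L\in\N$ and $c<1$ with
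\begin{equation}\label{up}
\nu(t+p^{q+L}\Z_p)\le c\,\nu(t+p^q\Z_p)\qquad(t\in\Z_p,\ q\ge0).
\end{equation}
Examples are Haar measure and all Ahlfors regular measures of positive dimension, however small.

\begin{theorem}\label{main}
Let $\nu$ be uniformly perfect and let $A\subseteq\Q_p^n$ be Borel. Then for $\nu$-almost every $t$,
\[
\dim_H\Pi_t[A]=\min(m,\dim_HA).
\]
\end{theorem}

For measures which only satisfy a Frostman condition, the problem is to bound the dimension of
\[
E_s(A)=\{t\in\Z_p:\dim_H\Pi_t[A]<s\}.
\]
Write $a=\dim_HA$ and let $0<s\le\min(a,m)$. In the plane the sharp bound is $\max(2s-a,0)$. Over $\R$ this is due to Orponen--Shmerkin \cite{OS} for sets of equal Hausdorff and packing dimension and to Ren--Wang \cite{RW} in general; over $\Q_p$ it is due to Shen \cite{Shen}. For all $m$ and $n$ we prove the following two estimates.

\begin{theorem}\label{general}
Let $A\subseteq\Q_p^n$ be Borel with $\dim_HA=a$, and let $0<s\le\min(a,m)$. Then
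\[
\dim_HE_s(A)\le\cB(a,s):=\frac{\max(\alpha-\beta,0)}{\max(\alpha,1-\beta)},\qquad\text{where }\alpha=\frac sm,\quad\beta=\frac{a-s}{n-m}.
\]
\end{theorem}

\begin{theorem}\label{sharp}
Let $A\subseteq\Q_p^n$ be Borel with $\dim_HA=\dim_PA=a$, and let $0<s\le\min(a,m)$. Then
\[
\dim_HE_s(A)\le\cE(a,s):=\max\left\{0,\ \max_{0\le i<m<k\le n}\frac{2}{k-i}\left(\frac{s-i}{m-i}-\frac{a-s}{k-m}\right)\right\}.
\]
This is sharp: for the moment curve and any $0<e<\cE(a,s)$, some compact set $A$ with $\dim_HA=\dim_PA=a$ has $\dim_HE_s(A)\ge e$.
\end{theorem}

For $n=3$, the bound $\cE(a,s)$ is $\max(0,2s-a,s-\frac a3)$ when $m=1$ and $\max(0,2s-a-1,s-\frac{2a}3)$ when $m=2$. Since $\cB\le\min(\alpha,1-\beta)$, the exponent in Theorem \ref{general} is at least as good as each of the following real exponents: $s$ for $m=1$ \cite{PYZ,Zahl}; $1+\frac{s-a}3$ \cite{GGM} and, at $s=1$, $\frac{3-a}2$ \cite{Har} for $(m,n)=(1,3)$; and $1+s-a$ for $(m,n)=(2,3)$ \cite{G6}.

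We expect the bound $\cE$ to hold for every Borel set, but for $n\ge3$ we have not proved this. Theorem \ref{general} gives it up to a constant factor, as $\cE\le\cB\le n\cE$. It gives it exactly when $s\le ma/n$, when $(m,s)=(1,a)$, and when $s=m=n-1$. Unlike \cite{JL}, we argue by compactness and obtain no explicit constants.

No decoupling is used. We record the masses of anisotropic boxes in a submodular Lipschitz function, and show that this function has affine blow-ups at almost all of the points that matter. At such a point, two consecutive derivatives of $\gamma$ produce a planar sum-product problem. For Theorem \ref{main} we solve that problem directly. For Theorems \ref{general} and \ref{sharp} we quote Shen's sum-product theorem, stated as Theorem \ref{abc} below.

Several ingredients have precedents. Projections are linearized at small scales in \cite{HS}, and submodularity for anisotropic boxes is used in \cite{BH,CPZ}. Rescaling an extremal configuration until a sum-product theorem applies is the strategy of \cite{OS,OS2}. Lemma \ref{propagate} is modelled on Schnirelmann's density inequality, Lemma \ref{flatten} is a variant of the entropy growth in \cite{LMP}, and our examples extend those of Kaufman--Mattila \cite{KM}.

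Our conventions are as follows:
\begin{itemize}
\item $y_j(x,t)=\gamma^{(j)}(t)\cdot x$ for $1\le j\le n$, and $\|x\|=\max_j|x_j|_p$;
\item on $\R^n$, the symbols $\le$, $\vee$, $\wedge$ act coordinatewise, $|\cdot|_1$ is the $\ell^1$ norm, and $\e_j$ is the $j$th unit vector;
\item $\langle v,w\rangle_k=(v,\dots,v,w,\dots,w)$ with $k$ copies of $v$, the subscript being omitted when $k=m$; also $\one_k=\langle1,0\rangle_k$ and $\one=\one_n$;
\item $p^{c\pm\eta}$ denotes a number between $p^{c-\eta}$ and $p^{c+\eta}$;
\item logarithms and entropies are to base $p$.
\end{itemize}

Section \ref{discr} reduces the three estimates to one statement about limiting profiles. Section \ref{global} deduces that statement from a local inequality, which is proved in Section \ref{local}. The appendices contain the blow-up lemma, the two facts about sums that we need, and the sharpness examples.

\section{Discretization}\label{discr}

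After multiplying $\gamma$ by a constant, we may assume that $\|x\|\le\max_j|y_j(x,t)|_p\lesssim\|x\|$. Given $N\in\N$, $t\in\Z_p$ and $u\in[0,1]^n$, consider the subgroup
\[
\Lambda_t(u)=\{x\in\Q_p^n:|y_j(x,t)|_p\le p^{-Nu_j}\text{ for all }j\}\subseteq\Z_p^n.
\]

\begin{definition}\label{profile}
A pair of continuous functions $h:[0,1]^n\to\R$ and $\phi:[0,1]\to\R$ is a \emph{profile} if the following holds. For every $\eta>0$ there are arbitrarily large $N$, probability measures $\mu$ on $\Z_p^n$ and $\nu$ on $\Z_p$, and a Borel set $G$ with $(\mu\times\nu)(G)\ge p^{-\eta N}$, such that
\[
\mu(x+\Lambda_t(u))=p^{-N(h(u)\pm\eta)},\qquad\nu(B(t,p^{-N\tau}))=p^{-N(\phi(\tau)\pm\eta)}
\]
for all $(x,t)\in G$, $u\in[0,1]^n$ and $\tau\in[0,1]$. The profile is \emph{uniformly perfect} if $\nu$ can always be taken to be one fixed uniformly perfect measure.
\end{definition}

\begin{lemma}\label{basic}
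(a) If $(h,\phi)$ is a profile, then $h$ and $\phi$ vanish at $0$ and are nondecreasing and $1$-Lipschitz in each variable. Moreover $h$ is submodular:
\[
h(u\vee u')+h(u\wedge u')\le h(u)+h(u').
\]

(b) The set of profiles is compact in the uniform norm. If $(h,\phi)$ is a profile and $0\le w<v\le1$, then so is the pair
\[
u\mapsto\frac{h(w\one+(v-w)u)-h(w\one)}{v-w},\qquad\tau\mapsto\frac{\phi((v-w)\tau)}{v-w}.
\]

(c) Let $\mu,\nu$ be probability measures on $\Z_p^n,\Z_p$, and suppose $(\mu\times\nu)(G_N)\ge N^{-4}$ for infinitely many $N$. Then some profile satisfies Definition \ref{profile} with these measures and with $G\subseteq G_N$.
\end{lemma}

\begin{proof}
(a) Fix $t$ and $K\ge1$, and write $\mu_x(u)=\mu(x+\Lambda_t(u))$. Each of the inequalities
\begin{gather}
K\mu_x(0)\gtrsim1,\qquad K\mu_x(u')\gtrsim p^{-N|u'-u|_1}\mu_x(u)\quad(u\le u'),\label{lip}\\
K\mu_x(u\vee u')\,\mu_x(u\wedge u')\ge\mu_x(u)\,\mu_x(u')\label{sub}
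\end{gather}
fails only on a set of $x$ of measure at most $1/K$. For \eqref{lip}, count cosets. For \eqref{sub}, let $Q$ be a coset of $\Lambda_t(u\wedge u')$. Each coset of $\Lambda_t(u\vee u')$ in $Q$ has the form $Q_1\cap Q_2$, for cosets $Q_1,Q_2\subseteq Q$ of $\Lambda_t(u),\Lambda_t(u')$, and $\sum_{Q_1,Q_2}\mu(Q_1)\mu(Q_2)/\mu(Q)=\mu(Q)$. The analogue of \eqref{lip} holds for $\nu$. If $K=p^{2\eta N}$, some point of $G$ satisfies these inequalities, and we let $\eta\to0$.

(b) A uniform limit of profiles is a profile by definition, so compactness follows from (a). For the rescaling, move $v,w$ by $O(1/N)$ so that $Nv,Nw\in\Z$. Choose a coset $Q$ of $p^{Nw}\Z_p^n$ such that $G$ has relative measure at least $p^{-\eta N}$ in $Q\times\Z_p$. Then $\mu(Q)=p^{-N(h(w\one)\pm2\eta)}$ for large $N$. Condition $\mu$ on $Q$, dilate $Q$ onto $\Z_p^n$, and replace $N$ by $N(v-w)$.

(c) Fix $J\in\N$, and apply \eqref{lip} with $K=p^{N/J}$ at neighbouring points of the grid $J^{-1}\Z^n$. Outside a set of pairs $(x,t)$ of measure $O_J(p^{-N/J})$, the monotone function $-N^{-1}\log\mu_x(\cdot)$ is then within $O(1/J)$ of a member of a fixed compact family of Lipschitz functions. The same is true for $\nu$. Cover these families by finitely many balls of radius $1/J$ and pigeonhole. For a large $N$ we obtain a subset of $G_N$, of measure $\gtrsim_JN^{-4}$, on which both functions are within $O(1/J)$ of a single pair $(h_J,\phi_J)$. Any limit point of these pairs as $J\to\infty$ is the required profile.
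\end{proof}

\begin{theorem}[Profile estimate]\label{profileest}
Let $0<s<\min(a,m)$, and let $(h,\phi)$ be a profile with $h(\one_m)<s$ and $h(r\one)\ge ar$ for all $r\in[0,1]$.
\begin{enumerate}
\item[(a)] The profile is not uniformly perfect.
\item[(b)] If $e>0$ and $\phi(\tau)\ge e\tau$ for all $\tau$, then $e\le\cB(a,s)$.
\item[(c)] If in addition $h(r\one)=ar$ for all $r$, then $e\le\cE(a,s)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} and of the upper bounds in Theorems \ref{general} and \ref{sharp}, assuming Theorem \ref{profileest}]
Let $0<a'<\dim_HA$, let $a''>\dim_PA$, and let $s'>0$. By Frostman's lemma \cite{How} and the definition of packing dimension, $A$ contains a compact set of upper box dimension less than $a''$ which carries a probability measure $\mu$ with $\mu(B(x,r))\lesssim r^{a'}$. After a dilation this set lies in a small ball about $0$. For $x$ in it, $\mu(x+\Lambda_t(\one_m))$ is then the $(\Pi_t)_*\mu$-measure of $B(\Pi_tx,p^{-N})$. Put
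\[
G_N=\{(x,t):\mu(x+\Lambda_t(\one_m))\ge p^{-Ns'}\},\qquad T_N=\bigl\{t:\mu\{x:(x,t)\in G_N\}\ge N^{-2}\bigr\}.
\]
If $t$ lies outside the Borel set $T=\limsup T_N$, then Borel--Cantelli and the mass distribution principle give $\dim_H\Pi_t[A]\ge s'$. Hence $E_{s'}(A)\subseteq T$.

Suppose $\nu(T)>0$. Then $\nu(T_N)\ge N^{-2}$ infinitely often, so Lemma \ref{basic}(c) gives a profile built from $\mu$ and $\nu$. It satisfies
\begin{equation}\label{reduced}
h(\one_m)\le s',\qquad a'r\le h(r\one)\le a''r.
\end{equation}
The last bound holds because the cosets of $\Lambda_t(r\one)$ of mass below $p^{-N(a''r+2\eta)}$ have total mass $\lesssim p^{-2\eta N}$.

If $\nu$ is uniformly perfect and $s'<\min(a',m)$, this contradicts Theorem \ref{profileest}(a). Thus $E_{s'}(A)$ is $\nu$-null for all $s'<\min(\dim_HA,m)$. Since $\Pi_t$ is Lipschitz, Theorem \ref{main} follows.

Next suppose $\dim_HE_s(A)>e>0$. Then $\dim_HE_{s'}(A)>e$ for some $s'<s$, so $T$ carries a Frostman measure $\nu$ of exponent $e$. The resulting profile has $\phi(\tau)\ge e\tau$. Part (b) gives $e\le\cB(a',s'')$ whenever $s'<s''<\min(s,a')$, and Theorem \ref{general} follows by continuity. If $\dim_PA=a$, let $a',a''\to a$ in \eqref{reduced}. By compactness there is a profile to which part (c) applies, and $e\le\cE(a,s'')\le\cE(a,s)$.
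\end{proof}

\section{Profile estimate via a local inequality}\label{global}

We now formulate the local inequality and derive Theorem \ref{profileest} from it.

Let $z\in[0,1]^n$ satisfy $z_1\ge\dots\ge z_n$, let $I\subseteq\{1,\dots,n\}$ consist of at least two consecutive indices, and let $\tau>0$. Call $(z,I,\tau)$ \emph{admissible} if $0<z_i<1$ for $i\in I$, if $z_i-z_{i+1}=\tau$ whenever $i,i+1\in I$, and if $z_i-z_{i+1}<\tau$ for all other $i$. Call $b\in\R^I$ a \emph{slope} of $h$ at $z$ if, along some sequence $\ell\downarrow0$,
\[
\frac{h(z+\ell\w)-h(z)}{\ell}\longrightarrow b\cdot\w\qquad\text{locally uniformly in }\w\in\R^I.
\]
Slopes of a profile have entries in $[0,1]$.

\begin{proposition}[Local inequality]\label{localineq}
Let $(h,\phi)$ be a profile, $(z,I,\tau)$ an admissible triple, and $b$ a slope of $h$ at $z$. Suppose that $j,j+1\in I$, $b_j<1$ and $b_{j+1}>0$.
\begin{enumerate}
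\item[(a)] The profile is not uniformly perfect.
\item[(b)] If $\phi'(\tau)$ exists and is positive, then $b_j-b_{j+1}\ge\phi'(\tau)$.
\end{enumerate}
\end{proposition}

Let $\kappa:[0,1]\to[0,1]$ be measurable. We say that a function $h$ on $[0,1]^n$ \emph{obeys} $\kappa$ if it is submodular, nondecreasing and $1$-Lipschitz in each variable, and if at every admissible triple with $\kappa(\tau)>0$, every slope satisfies
\begin{equation}\label{obey}
b_j<1\text{ and }b_{j+1}>0\quad\Longrightarrow\quad b_j-b_{j+1}\ge\kappa(\tau).
\end{equation}
By Proposition \ref{localineq}, every profile obeys $\phi'$, set to $0$ where undefined. A uniformly perfect profile obeys the constant $1$.

Submodularity will be used in the form
\begin{equation}\label{dom}
h(u+\w)-h(u)\ge h(u'+\w)-h(u')\qquad\text{if }u\le u',\ \w\ge0,\text{ and }u_i=u_i'\text{ whenever }\w_i>0.
\end{equation}
Let $b$ be a slope at $z$. Suppose that a nondecreasing piecewise linear path passes through a point $u$, and that the coordinates moving there belong to $I$ and satisfy $u_i=z_i$. By \eqref{dom}, the derivative of $h$ along the path at $u$, if it exists, is at least $b\cdot\dot u$ when $u\le z$, and at most $b\cdot\dot u$ when $u\ge z$.

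\begin{lemma}\label{propagate}
Let $h$ obey $\kappa$, where $\int_0^\tau\kappa\ge e\tau$ for all $\tau$ and $e>0$. Let $0\le w<v\le1$ and $0<\beta<1$, and suppose that
\[
h(v\one)-h(\langle v,w\rangle)>(n-m)\beta(v-w).
\]
Then there is $v_0\in[w,v)$ with
\[
h(\langle v,w\rangle)-h(\langle v_0,w\rangle)\ge m\bigl(\beta+(1-\beta)e\bigr)(v-v_0).
\]
\end{lemma}

\begin{proof}
Let $z$ minimize $h(u)-\beta|u|_1$ over the box $\langle v,w\rangle\le u\le v\one$. By hypothesis $z\ne v\one$, so $v_0:=\min_{k>m}z_k<v$. By minimality,
\begin{equation}\label{run}
h(u)-h(z)\ge\beta|u-z|_1\qquad(z\le u\le v\one).
\end{equation}

For $r\in\R$ and $\tau>0$, let $\Gamma(r,\tau)$ be the point whose $i$th coordinate is the element of $[w,v]$ nearest to $r-i\tau$. Let $I=\{i:w<r-i\tau<v\}$. Call $(r,\tau)$ \emph{good} if either $\#I\le1$, or $(\Gamma(r,\tau),I,\tau)$ is admissible and $h$ has a slope $b$ there. Almost every $(r,\tau)$ is good. Indeed, admissibility holds unless some $r-i\tau$ equals $v$ or $w$, and Lemma \ref{blowup} applies for each $I$, with the other coordinates frozen at $v$ or $w$. At a good point with $\kappa(\tau)>0$, iterating \eqref{obey} shows that for $j\le m<k$ in $I$,
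\begin{equation}\label{chain}
b_j\ge b_k,\qquad\text{and}\qquad b_j\ge\min(1,b_k+\kappa(\tau))\ \text{ if }b_k>0.
\end{equation}

Put $\Omega(\tau)=\min_{k>m}(z_k+k\tau)$, and define a path $\zeta$ by
\[
\zeta_j(\tau)=\min(v,\Omega(\tau)-j\tau)\quad(j\le m),\qquad\zeta_k(\tau)=w\quad(k>m).
\]
It runs from $\zeta(0)=\langle v_0,w\rangle$ to $\zeta(1)=\langle v,w\rangle$. Its coordinates are concave and nondecreasing, so its speed $\omega=|\dot\zeta|_1$ is nonincreasing, and $\int_0^1\omega=m(v-v_0)$. Let $f=h\circ\zeta$. We will show that
\begin{equation}\label{goal}
f(1)-f(0)\ge\int_0^1\omega\cdot\bigl(\beta+(1-\beta)\kappa\bigr).
\end{equation}
This proves the lemma, because $\int\omega\kappa\ge e\int\omega$ by integration by parts.

\emph{Step 1: $f'\ge\omega\cdot(\beta+(1-\beta)\kappa)$ almost everywhere on $\{\kappa>0\}$.} Let $T\subset(0,1)$ be a compact interval on which $\omega>0$ and only one index $k$ attains the minimum defining $\Omega$. Then $z_k<v$. By \eqref{run} and Fubini, there are arbitrarily small $\theta>0$ such that $\frac{d}{d\theta}h(z+\theta\e_k)\ge\beta$ and such that $(\Omega(\tau)+\theta,\tau)$ is good for almost every $\tau\in T$.

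For small $\theta$ and $\tau\in T$ we have $\Gamma(\Omega(\tau)+\theta,\tau)\le z+\theta\e_k$, with equality in the coordinate $k$, and $k\in I$. Let $\zeta^\theta$ be defined like $\zeta$, with $\Omega+\theta$ in place of $\Omega$. This path lies below $\Gamma(\Omega(\tau)+\theta,\tau)$ and agrees with it in the first $m$ coordinates. Consider a good parameter at which $\zeta^\theta$ is moving and $\kappa(\tau)>0$. By \eqref{dom} we have $b_k\ge\beta$, so \eqref{chain} gives $b_j\ge\beta+(1-\beta)\kappa(\tau)$ for every moving coordinate $j$. By \eqref{dom} again,
\[
(h\circ\zeta^\theta)'\ge|\dot\zeta^\theta|_1\bigl(\beta+(1-\beta)\kappa\bigr)\qquad\text{a.e. on }T\cap\{\kappa>0\}.
\]
Elsewhere the derivative is nonnegative. Integrate over $T$ and let $\theta\to0$. Since $T$ was arbitrary, and the claim is trivial where $\omega=0$, Step 1 follows by differentiation.

\emph{Step 2: if $\sigma$ lies in the essential support $S$ of $\kappa$ and $\tau>\sigma$, then $f(\tau)-f(\sigma)\ge\beta\int_\sigma^\tau\omega$.} By continuity we may assume that $\sigma>0$, that $\kappa(\sigma)>0$, and that $(r,\sigma)$ is good for almost every $r$. For $r\ge r_0:=\Omega(\sigma)$ consider the paths
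\[
P_1(r)=\Gamma(r,\sigma)\wedge\zeta(\tau),\qquad P_2(r)=\Gamma(r,\sigma)\vee z.
\]
They start at $\zeta(\sigma)$ and at $z$. Unless $\zeta(\sigma)=\zeta(\tau)$, the path $P_1$ first reaches $\zeta(\tau)$ at some $r_1\in(r_0,v+m\sigma]$. On $(r_0,r_1)$, the number $n_1(r)$ of moving coordinates of $P_1$ is nonincreasing. The corresponding number for $P_2$ is $n_2(r)=\#\{k>m:z_k+k\sigma<r\}$, which is positive and nondecreasing. By \eqref{dom} and \eqref{chain},
\[
(h\circ P_1)'\ge\frac{n_1}{n_2}\,(h\circ P_2)'\qquad\text{a.e. on }(r_0,r_1).
\]
By \eqref{run}, $\int_{r_0}^r\bigl((h\circ P_2)'-\beta n_2\bigr)\ge0$ for every $r\le r_1$. The integral remains nonnegative when we insert the nonincreasing weight $n_1/n_2$. Therefore
\[
f(\tau)-f(\sigma)\ge\beta\int_{r_0}^{r_1}n_1=\beta|\zeta(\tau)-\zeta(\sigma)|_1,
\]
which is Step 2.

Step 2 implies $f'\ge\beta\omega$ almost everywhere on $S$. With Step 1, this gives $f'\ge\omega\cdot(\beta+(1-\beta)\kappa)$ almost everywhere on $S$. Since $e>0$ we have $0\in S$. So each component of $[0,1]\setminus S$ has its left endpoint in $S$, and Step 2 gives the integrated inequality over that component. Summing proves \eqref{goal}.
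\end{proof}

\begin{proof}[Proof of Theorem \ref{profileest} using Proposition \ref{localineq}]
(a) and (b). Let $\alpha=s/m$ and $\beta=(a-s)/(n-m)$. Then $0<\alpha<1$, and $0<\beta<1$ because $a-s<h(\one)-h(\one_m)\le n-m$. Take $\kappa=\phi'$ in case (b), and take $\kappa=1$ and $e=1$ if the profile is uniformly perfect. Choose $0\le w\le v\le1$ minimizing
\[
\Phi(v,w)=h(\langle v,w\rangle)-m\alpha v-(n-m)\beta w.
\]
Since $\Phi(1,0)<0\le\Phi(r,r)$, the minimum is strictly smaller than every diagonal value. Hence $w<v$, and $\Phi(v,v)>\Phi(v,w)$ is the hypothesis of Lemma \ref{propagate}. Comparing its conclusion with $\Phi(v_0,w)\ge\Phi(v,w)$ gives
\[
\alpha\ge\beta+(1-\beta)e.
\]
For $e=1$ this contradicts $\alpha<1$, which proves (a).

Now let $h^*(u)=h(1-u_n,\dots,1-u_1)+|u|_1$. Its slopes are $b_j^*=1-b_{n+1-j}$, so it also obeys $\kappa$. Replace
\[
(h,m,\alpha,\beta,v,w)\qquad\text{by}\qquad(h^*,\,n-m,\,1-\beta,\,1-\alpha,\,1-w,\,1-v).
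\]
This changes $\Phi$ only by an additive constant, so the same argument gives $1-\beta\ge1-\alpha+\alpha e$. Thus $\alpha-\beta\ge e\max(\alpha,1-\beta)$, which is (b).

(c). Let $\mathcal P$ be the set of all profiles with $h(r\one)=ar$ for all $r$ and $\phi(\tau)\ge e\tau$ for all $\tau$. By Lemma \ref{basic}(b), it is compact and closed under rescaling. Put
\[
s_k=\min_{\mathcal P}h(\one_k)\quad(0\le k\le n),\qquad d_k=s_k-s_{k-1}\in[0,1].
\]
Then $s_0=0$, $s_n=a$ and $s_m<s$. By rescaling, every member of $\mathcal P$ satisfies $h(\langle v,w\rangle_k)\ge aw+s_k(v-w)$ for $w\le v$. Submodularity gives
\begin{equation}\label{split}
h(u)\ge h(u\wedge r\one)+h(u\vee r\one)-ar.
\end{equation}
If $u_1\ge\dots\ge u_n$, splitting in this way at each $r=u_k$ yields
\begin{equation}\label{linear}
h(u)\ge au_n+\sum_{k<n}s_k(u_k-u_{k+1})=\sum_kd_ku_k.
\end{equation}

We claim that
\begin{equation}\label{second}
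d_k<1\text{ and }d_{k+1}>0\quad\Longrightarrow\quad d_k-d_{k+1}\ge e.
\end{equation}
Choose $(h,\phi)\in\mathcal P$ with $h(\one_k)=s_k$. Since $\phi(1)\ge e$, the set $\{\phi'\ge e\}$ has a density point $r\in(0,1)$. Apply \eqref{split} with $u=\one_k$, and then \eqref{linear}. This shows that equality holds in \eqref{linear} at $z=r\one_k$. Hence for small $\ell$,
\[
h(z)-h(z-\ell\e_k)\le d_k\ell,\qquad h(z+\ell\e_{k+1})-h(z)\ge d_{k+1}\ell.
\]
Fix a small $\theta>0$. It follows that each of the sets
\[
\{v\in(0,\ell):\partial_kh(z-v\e_k)\le d_k+\theta\},\qquad\{w\in(0,\ell):\partial_{k+1}h(z+w\e_{k+1})\ge d_{k+1}-\theta\}
\]
has measure at least $\theta\ell/2$. For small $\ell$, their product therefore contains a point $(v,w)$ such that $\phi'(r-v-w)\ge e$ and such that $h$ is differentiable in the coordinates $k,k+1$ at $z'=z-v\e_k+w\e_{k+1}$. The triple $(z',\{k,k+1\},r-v-w)$ is admissible. By \eqref{dom}, the slope there satisfies $b_k\le d_k+\theta<1$ and $b_{k+1}\ge d_{k+1}-\theta>0$. Proposition \ref{localineq}(b) gives $d_k-d_{k+1}\ge e-2\theta$, and \eqref{second} follows.

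By \eqref{second}, the sequence $(d_j)$ is nonincreasing. Let $i$ be the number of its terms equal to $1$, and let $k$ be the number of positive terms. Since $s_m<\min(a,m)$, we have $i<m<k$, and $d_j-d_{j+1}\ge e$ for $i<j<k$. Comparing the mean of $d_j$ over $i<j\le m$ with its mean over $m<j\le k$ gives
\[
\frac{s_m-i}{m-i}-\frac{a-s_m}{k-m}\ge\frac{k-i}{2}\,e.
\]
As $s_m<s$, we conclude that $e\le\cE(a,s)$.
\end{proof}

\section{Local inequality for restricted projections}\label{local}

It remains to prove Proposition \ref{localineq}. We keep its hypotheses, and in this section write $\alpha=b_j<1$ and $\beta=b_{j+1}>0$. The first task is to extract a planar configuration.

\begin{lemma}\label{window}
For every $\eta>0$ there are arbitrarily large $M$, probability measures $\lambda$ on $(\Z/p^M)^2$ and $\rho$ on $\Z/p^M$, and a set $\cH$ with $(\lambda\times\rho)(\cH)\ge p^{-\eta M}$, with the following properties. For all $(X,Y,\xi)\in\cH$ and all integers $0\le q,q'\le M$,
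\begin{equation}\label{w1}
\lambda\{(X',Y'):X'+\xi Y'\equiv X+\xi Y\bmod p^q,\ Y'\equiv Y\bmod p^{q'}\}=p^{-\alpha q-\beta q'\pm\eta M}.
\end{equation}
If $\kappa=\phi'(\tau)$ exists, then also
\begin{equation}\label{w2}
\rho\{\xi':\xi'\equiv\xi\bmod p^q\}=p^{-\kappa q\pm\eta M}.
\end{equation}
If the profile is uniformly perfect, then $\rho$ satisfies \eqref{up} for $q+L\le M$, with the constants of $\nu$.
\end{lemma}

\begin{proof}
Take a small $\ell$ from the sequence defining the slope. Put $u_i=z_i-3(j-i)\ell$ for $i\in I$ with $i<j$, put $u_i=z_i+3(i-j-1)\ell$ for $i\in I$ with $i>j+1$, and put $u_i=z_i$ otherwise. If $\ell$ is small enough, then
\[
u_j-u_{j+1}=\tau,\qquad u_i-u_{i+1}\le\tau-3\ell\quad(i\ne j),
\]
and for $0\le r,r'\le\ell$,
\begin{equation}\label{affine}
|h(u+r\e_j+r'\e_{j+1})-h(u)-\alpha r-\beta r'|\le\eta\ell/2.
\end{equation}
Likewise $|\phi(\tau+r)-\phi(\tau)-\kappa r|\le\eta\ell/2$ if $\kappa$ exists. Take $N,\mu,\nu,G$ from Definition \ref{profile}, with accuracy $\eta\ell/10$ and $N$ large. Moving $u,\tau,\ell$ by $O(1/N)$, we may assume that $Nu$, $N\tau=N(u_j-u_{j+1})$ and $M=N\ell$ are integral.

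Let $|t-t_0|_p\le p^{-N\tau}$ and $x\in\Lambda_{t_0}(u)$. Taylor's formula gives
\[
y_i(x,t)=\sum_{k=0}^{n-i}\frac{(t-t_0)^k}{k!}\,y_{i+k}(x,t_0)+O\bigl(p^{-N\tau(n-i+1)}\|x\|\bigr).
\]
A term with $k\ge1$ and $(i,k)\ne(j,1)$ has size $O(p^{-N(u_i+3\ell)})$, since one of the $k$ gaps between $u_i$ and $u_{i+k}$ is at most $\tau-3\ell$. The remainder is $O(p^{-N(u_i+\tau-O(\ell))})$, since $\|x\|\le p^{-N(z_n-O(\ell))}$ and $z_i\le z_n+(n-i)\tau$. So for large $N$, up to an error of size at most $p^{-N(u_i+2\ell)}$ in the $i$th coordinate,
\begin{equation}\label{taylor}
y_j(x,t)=y_j(x,t_0)+(t-t_0)y_{j+1}(x,t_0),\qquad y_i(x,t)=y_i(x,t_0)\quad(i\ne j).
\end{equation}
By symmetry in $t$ and $t_0$, it follows that $\Lambda_t(u)=\Lambda_{t_0}(u)$.

The products $Q\times B$, where $B=t_0+p^{N\tau}\Z_p$ and $Q=x_0+\Lambda_{t_0}(u)$, thus partition $\Z_p^n\times\Z_p$. Choose one in which $G$ has relative measure at least $p^{-\eta M}$. On it, define elements of $\Z/p^M$ by
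\[
X=\frac{y_j(x-x_0,t_0)}{p^{Nu_j}},\qquad Y=\frac{y_{j+1}(x-x_0,t_0)}{p^{Nu_{j+1}}},\qquad\xi=\frac{t-t_0}{p^{N\tau}}.
\]
Let $\lambda$, $\rho$ and $\cH$ be the images of $\mu$ conditioned on $Q$, of $\nu$ conditioned on $B$, and of $G\cap(Q\times B)$. By \eqref{taylor}, the set in \eqref{w1} pulls back to $x+\Lambda_t(u+\frac qN\e_j+\frac{q'}N\e_{j+1})$. So \eqref{w1} follows from \eqref{affine}. The assertions about $\rho$ follow in the same way from its definition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localineq}(a)]
Suppose that the profile is uniformly perfect, and apply Lemma \ref{window}. Let $(X,Y,\xi)$ be distributed as $\lambda\times\rho$ conditioned on $\cH$. Put $Z=X+\xi Y$ and $R=\E[-\log\rho(\xi)]$. For any function of $(X,Y,\xi)$, the conditioned law has relative entropy at most $\eta M$ with respect to the unconditioned law. Hence \eqref{w1} gives, up to errors $O(\eta M)$,
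\begin{gather*}
H(X,Y,\xi)=(\alpha+\beta)M+R,\qquad H(Z,\xi)=\alpha M+R,\\
H(X,Y)=(\alpha+\beta)M,\qquad H(Y)=\beta M.
\end{gather*}

Let $(X',Y')$ be a conditionally independent copy of $(X,Y)$ given $(Z,\xi)$. Then $X'=X+\xi(Y-Y')$, so
\[
H(X,Y,Y',\xi)=2H(X,Y,\xi)-H(Z,\xi)=(\alpha+2\beta)M+R+O(\eta M).
\]
Since $H(\xi)\le R$, subadditivity of entropy now implies
\begin{equation}\label{indep}
H(\xi\mid X,Y,Y')\ge R-O(\eta M),\qquad H(Y'\mid Y)\ge\beta M-O(\eta M).
\end{equation}
By symmetry, the first bound also holds with $X'$ in place of $X$.

Let $V\le M$ be the valuation of $Y-Y'$. Given $Y$ and $V$, \eqref{w1} leaves at most $p^{\beta(M-V)+2\eta M}$ possible values of $Y'$. So $H(Y'\mid Y)\le\beta(M-\E V)+2\eta M+\log(M+1)$. As $\beta>0$, \eqref{indep} gives $\E V=O(\eta M)$.

Keeping $(Y,Y')$ fixed, we now run a Markov chain from $X_0=X$. For even $i$, draw $(\xi_{i+1},X_{i+1})$ from the law of $(\xi,X')$ given $(Y,Y')$ and $X=X_i$. For odd $i$, draw it from the law of $(\xi,X)$ given $(Y,Y')$ and $X'=X_i$. If $k$ is even, then $(X_k,Y,Y')$ has the law of $(X,Y,Y')$, and
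\[
X_k=X_0+(Y-Y')\Sigma,\qquad\Sigma=\xi_1-\xi_2+\dots-\xi_k.
\]
Put $W=(X_0,Y,Y')$. By the Markov property and \eqref{indep}, $H(\xi_1,\dots,\xi_k\mid W)\ge kR-O(k\eta M)$. Each $\xi_i$ has the law of $\xi$. Thus the conditional law of $(\xi_1,\dots,\xi_k)$ given $W$ has relative entropy $O(k\eta M)$ with respect to $\rho^{\otimes k}$, on average over $W$.

Fix $0<\theta<1-\alpha$ and take $k$ from Lemma \ref{flatten}; it does not depend on $\eta$ or $M$. Multiplication by $Y-Y'$ is $p^V$-to-one, so for large $M$,
\[
\alpha M+O(\eta M)=H(X_k\mid Y)\ge H(X_k\mid W)\ge H(\Sigma\mid W)-\E V\ge(1-\theta)M-O_\theta(\eta M).
\]
For small $\eta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localineq}(b)]
Let $\kappa=\phi'(\tau)>0$, and suppose that $\alpha<\beta+\kappa$. Choose $\alpha'\in(\alpha,1)$ with $\alpha'<\beta+\kappa$, and put $\beta'=\min(\beta,\alpha')$. Then $0<\beta'\le\alpha'<1$ and $\kappa>\alpha'-\beta'$. Apply Lemma \ref{window}, and write $\lessapprox$ for an inequality up to a factor $p^{O(\eta)M}$, where the implied constant may depend on $\kappa$.

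Let $\cH_\xi=\{(X,Y):(X,Y,\xi)\in\cH\}$. By Cauchy--Schwarz, there are $\xi_0$ and a set $\Xi$ with
\[
\rho(\Xi)\ge\tfrac12p^{-2\eta M},\qquad\lambda(\cH_\xi\cap\cH_{\xi_0})\ge\tfrac12p^{-2\eta M}\quad(\xi\in\Xi).
\]
Let $A_0$ and $B_0$ be the images of $\cH_{\xi_0}$ under $X+\xi_0Y$ and $Y$. For $\xi\in\Xi$, let $\mathcal G_\xi\subseteq A_0\times B_0$ be the image of $\cH_\xi\cap\cH_{\xi_0}$ under $(X+\xi_0Y,Y)$. By \eqref{w1},
\[
\#A_0\lessapprox p^{\alpha M},\qquad\#B_0\lessapprox p^{\beta M},\qquad\#\mathcal G_\xi\gtrapprox p^{(\alpha+\beta)M}.
\]
The third bound shows that the first two can be reversed. By \eqref{w1} again, each class mod $p^q$ contains $\lessapprox p^{-\beta q}\#B_0$ elements of $B_0$, and
\begin{equation}\label{small}
\#\{x+(\xi-\xi_0)y:(x,y)\in\mathcal G_\xi\}\lessapprox p^{\alpha M}\lessapprox\#A_0.
\end{equation}

By \eqref{w2}, the $\xi$ for which $\xi-\xi_0$ has valuation at least $4\eta M/\kappa$ have total mass at most $p^{-3\eta M}$. We may therefore shrink $\Xi$, keeping $\rho(\Xi)\gtrapprox1$, so that $\xi-\xi_0=p^{q_0}c_\xi$ for units $c_\xi$ and a single $q_0\le4\eta M/\kappa$. Let $C_0=\{c_\xi:\xi\in\Xi\}$. By \eqref{w2}, each class mod $p^q$ contains $\lessapprox p^{-\kappa q}\#C_0$ elements of $C_0$.

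Finally, multiply $B_0$ and the second coordinate of each $\mathcal G_\xi$ by $p^{q_0}$. This affects the preceding estimates only by factors $p^{O(\eta)M}$, and it turns the coefficient in \eqref{small} into $c_\xi$. For small $\eta$ and large $M$, this contradicts Theorem \ref{abc} with parameters $\alpha',\beta',\kappa$.
\end{proof}

\section{Appendix A: Blow-ups of submodular functions}

The points used in Section \ref{global} lie on two-dimensional planes, so Rademacher's theorem alone does not provide slopes there. Submodularity makes up the difference.

\begin{lemma}\label{blowup}
Let $I$ be a finite set of at least two consecutive integers, and let $g$ be Lipschitz and submodular on a cube in $\R^I$. For almost every $(r,\tau)$ such that $z(r,\tau)=(r-i\tau)_{i\in I}$ is interior to the cube, $g$ has a slope at $z(r,\tau)$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be smooth and compactly supported in the set of such $(r,\tau)$. For small $\w\in\R^I$ put
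\[
F(\w)=\iint\psi(r,\tau)\,g(z(r,\tau)+\w)\,dr\,d\tau,
\]
and let $D_l=\sum_{i\in I}i^l\partial_i$. The functions $D_0F$ and $D_1F$ are given by the same formula with $\psi$ replaced by $-\partial_r\psi$ and $\partial_\tau\psi$, so they are Lipschitz. Hence the distribution
\[
\sum_{i<k}(k-i)^2\,\partial_i\partial_kF=D_2D_0F-D_1D_1F
\]
is bounded. Every term on the left is nonpositive by submodularity, so every term is bounded.

Fix $i\ne k$, a rational vector $\w$, and rationals $c,c'>0$. With $z_\ell=z(r,\tau)+\ell\w$, let
\[
\Delta_\ell(r,\tau)=g(z_\ell+\ell c\e_i)+g(z_\ell+\ell c'\e_k)-g(z_\ell)-g(z_\ell+\ell c\e_i+\ell c'\e_k)\ge0.
\]
We have shown that $\iint\psi\Delta_\ell=O(\ell^2)$. Summing $\Delta_\ell/\ell$ over small dyadic $\ell$, we find that $\Delta_\ell=o(\ell)$ along dyadic $\ell$ for almost every $(r,\tau)$.

Fix a point $z=z(r,\tau)$ at which this holds for all $i,k,\w,c,c'$, and at which $(r,\tau)\mapsto g(z(r,\tau))$ is differentiable. By Arzel\`a--Ascoli, $(g(z+\ell\,\cdot\,)-g(z))/\ell$ converges locally uniformly along a dyadic subsequence. The limit has vanishing mixed differences, so it equals $\sum_ig_i(\w_i)$ for Lipschitz functions $g_i$ on $\R$. Moreover $\sum_ig_i(r-i\tau)$ is linear in $(r,\tau)$.

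Fix $i$. For $k\ne i$, translating $(r,\tau)$ by $(kc,c)$ leaves $r-k\tau$ unchanged and moves $r-i\tau$ by $(k-i)c$. Take one such difference for each $k\ne i$, with arbitrary steps $c$, and then two differences in $r$. This removes the other summands and the linear function. So all differences of $g_i$ of order $\#I+1$ vanish, and $g_i$ is a polynomial. Being Lipschitz on $\R$, it is affine.
\end{proof}

\section{Appendix B: Sums in $\Z/p^M$}

A nonempty set $B\subseteq\Z/p^M$ is a \emph{$(\beta,K)$-set} if, for $0\le q\le M$, each class mod $p^q$ contains at most $Kp^{-\beta q}\#B$ elements of $B$. The next theorem is the $p$-adic form of the $ABC$ theorem of \cite{OS}. It is not needed for Theorem \ref{main}.

\begin{theorem}[{Shen \cite[Theorem 1.8]{Shen}}]\label{abc}
Let $0<\beta\le\alpha<1$ and $\kappa\in(\alpha-\beta,1]$. There is $\chi>0$ such that the following holds for all large $M$. Let $A_0,B_0\subseteq\Z/p^M$ and $C_0\subseteq(\Z/p^M)^\times$. Suppose that $\#A_0\le p^{\alpha M}$, that $B_0$ is a $(\beta,p^{\chi M})$-set, and that $C_0$ is a $(\kappa,p^{\chi M})$-set. Then there is $c\in C_0$ such that
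\[
\#\{x+cy:(x,y)\in\mathcal G\}\ge p^{\chi M}\#A_0
\]
for every $\mathcal G\subseteq A_0\times B_0$ with $\#\mathcal G\ge p^{-\chi M}\#A_0\,\#B_0$.
\end{theorem}

\begin{lemma}\label{flatten}
Given $L$, $c<1$ and $0<\theta<1$, there are an even integer $k$ and a constant $C$ with the following property. Let $\rho$ be a probability measure on $\Z/p^M$ satisfying \eqref{up} for $q+L\le M$. If the law of $\vec\xi=(\xi_1,\dots,\xi_k)$ has relative entropy $D$ with respect to $\rho^{\otimes k}$, then $\Sigma=\xi_1-\xi_2+\dots-\xi_k$ satisfies
\[
H(\Sigma)\ge(1-\theta)M-CD-C.
\]
\end{lemma}

\begin{proof}
Write $[\,\cdot\,]_q$ for reduction mod $p^q$. Fix $L\le q\le M$ and condition on a value of $[\vec\xi\,]_{q-L}$. Then $[\Sigma]_q$ lies in a fixed coset of size $p^L$.

First suppose that $\vec\xi$ has law $\rho^{\otimes k}$. The $[\xi_i]_q$ are then conditionally independent, with atoms of mass at most $c$. A primitive character of $\Z/p^q$ is injective, so it sends $[\xi_i]_q$ to a random variable on a rotated copy of the $p^L$th roots of unity, again with atoms at most $c$. The mean of such a variable has modulus at most some $c'=c'(p,L,c)<1$. Thus all primitive Fourier coefficients of $[\Sigma]_q$ have modulus at most $(c')^k$. It follows that the law of $[\Sigma]_q$ is within $p^L(c')^k$ in total variation of a law on the same coset which is invariant under adding $p^{q-1}$. For an invariant law, $H([\Sigma]_q\mid[\Sigma]_{q-1})=1$.

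Now use Pinsker's inequality and the uniform continuity of entropy on $p^L$ points. If $k$ and $C_1$ are large, then any conditional law of $[\vec\xi\,]_q$ with relative entropy $d$ from the one just considered satisfies
\[
H([\Sigma]_q\mid[\Sigma]_{q-1})\ge1-\theta-C_1d.
\]
Indeed, this follows from continuity when $d\le1/C_1$, and is trivial otherwise.

Let $D_q$ be the relative entropy of $[\vec\xi\,]_q$ with respect to the reduction of $\rho^{\otimes k}$. By the chain rule, $d$ has mean $D_q-D_{q-L}$. Removing the conditioning can only increase entropy, so unconditionally
\[
H([\Sigma]_q\mid[\Sigma]_{q-1})\ge1-\theta-C_1(D_q-D_{q-L}).
\]
Sum over $L\le q\le M$, and note that $\sum_q(D_q-D_{q-L})\le LD$.
\end{proof}

\section{Appendix C: Sharpness for the moment curve}

We complete the proof of Theorem \ref{sharp}. Let $\gamma$ be the moment curve, so that $y_j(x,t)=\sum_{k=0}^{n-j}t^kx_{j+k}/k!$. Let $0<e<\cE(a,s)$; in particular $e<1$. Choose $c\in\R$ so that the numbers
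\[
d_j=\min(1,\max(0,c-je))\qquad(1\le j\le n)
\]
have sum $a$, and put $s_*=d_1+\dots+d_m$. For any $i<m<k$, we have $s_*-i\le\sum_{i<j\le m}d_j$ and $a-s_*\ge\sum_{m<j\le k}d_j$. Since $d_j-d_{j+1}\le e$, it follows that
\[
\frac{s_*-i}{m-i}-\frac{a-s_*}{k-m}\le\frac{k-i}{2}\,e.
\]
Taking the pair $(i,k)$ which attains $\cE(a,s)$ shows that $s_*<s$.

Let $N_0=1$, and for $l\ge1$ put $L_l=lN_{l-1}$, $M_l=lL_l$ and $N_l=l^2L_l$. Define sets $D_0,\dots,D_n\subseteq\N$ as follows, for $N_{l-1}\le q<N_l$ and $1\le j\le n$:
\begin{itemize}
\item $q\in D_0$ if and only if $(q\bmod L_l)<eL_l$;
\item if $q<M_l$, then $q\in D_j$ if and only if $\lfloor d_j(q+1)\rfloor>\lfloor d_jq\rfloor$;
\item if $q\ge M_l$, then $q\in D_j$ if and only if $(q\bmod L_l)<d_jL_l$.
\end{itemize}
Since $L_l=o(M_l)$, each $D_j$ with $j\ge1$ has density $d_j$. Since $N_{l-1}=o(L_l)$ and every period begins with its allowed positions, $D_0$ has lower density at least $e$. Let $K_j\subseteq\Z_p$ consist of the numbers whose digits vanish outside $D_j$, and let $A=K_1\times\dots\times K_n$. The uniform digit measures show that $\dim_HA=\dim_PA=a$ and $\dim_HK_0\ge e$.

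Fix $t\in K_0$ and $l>1/e$. Write $\pi=p^{L_l}$, so that $p^{N_l}=\pi^{l^2}$. Modulo $p^{N_l}$ we have $t=P(\pi)$, where $P$ is a polynomial of degree less than $l^2$ with integer coefficients in $[0,p\pi^e)$. Similarly, every $x\in A$ satisfies $x_j\equiv x_j'+P_j(\pi)$, where $0\le x_j'<p^{M_l}$, the polynomial $P_j$ has degree less than $l^2$ and integer coefficients in $[0,p\pi^{d_j})$, and $P_j=0$ if $d_j=0$.

Suppose $d_j<1$. Then $d_{j+k}+ke=d_j$ whenever $d_{j+k}>0$. So the polynomial $n!\sum_kP^kP_{j+k}/k!$ has nonnegative integer coefficients of size $O(l^{2n}\pi^{d_j})$. Only its first $l^2$ coefficients affect its value at $\pi$ modulo $p^{N_l}$. Hence, for fixed $x'$, the quantity $n!\,y_j(x,t)$ takes at most
\[
\bigl(Cl^{2n}\pi^{d_j}\bigr)^{l^2}=p^{(d_j+o(1))N_l}
\]
values modulo $p^{N_l}$. The same bound is trivial if $d_j=1$. There are at most $p^{nM_l}=p^{o(N_l)}$ choices of $x'$. Thus $\Pi_t[A]$ is covered by $p^{(s_*+o(1))N_l}$ balls of radius $O(p^{-N_l})$, and $\dim_H\Pi_t[A]\le s_*<s$. We conclude that $K_0\subseteq E_s(A)$, so $\dim_HE_s(A)\ge e$. \qed

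\end{document}
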